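# Saturated Momentum of an Impurity in an Interacting Bose Gas: Magnon Bound and Pressure Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum retained by an impurity injected into a one-dimensional Bose gas of finite interaction strength, in the integrable case of equal masses and equal couplings. We prove that, in a large system, the infinite-time average of the impurity velocity equals the magnon group velocity averaged over a conserved spin rapidity. For every coupling and injection momentum it lies strictly below the maximal magnon velocity. This inequality was observed numerically by Knap *et al.* and had been derived only for a free-fermion or Tonks-Girardeau host. We also prove that a fast impurity retains a momentum proportional to the pressure of the gas and inversely proportional to the injection momentum.

---

Cold-atom experiments can launch a distinguishable atom through a one-dimensional quantum gas and record its motion [1–3]. The most recent of them finds that a fast impurity is not brought to rest but settles into steady flow [3].

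Such flow was predicted in Ref. [4] together with quantum flutter, the slowly decaying oscillation of the impurity momentum about its saturation value. Knap *et al.* [5] simulated hosts of finite interaction strength and proposed that the impurity ends up as a magnon, the lowest excitation at a given total momentum. They tested this picture through the inequality

$$\langle P_\downarrow(\infty)\rangle< m\,v_{\max},\tag{1}$$

where $m$ is the impurity mass and $v_{\max}$ the largest magnon velocity, and posed its range of validity as an open question. Gamayun *et al.* [6] derived Eq. (1) for a free-fermion or Tonks-Girardeau host. They also found that a large injection momentum $Q$ leaves the impurity with momentum $2k_F^2/3Q$. Their method and its recent extension to finite times [7] rely on Slater determinants. For a host with finite interactions, the available results are bounds for a slow, weakly coupled impurity [8], semiclassical treatments [9], and truncated Bethe Ansatz sums for about thirty particles [10].

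In this Letter we settle the question for the interacting integrable case of Ref. [5], the bosonic Yang-Gaudin model [11]. We show that the magnon picture of the saturated momentum is exact, prove Eq. (1) for all couplings and injection momenta, and obtain the large-$Q$ law at every interaction strength. No overlaps or form factors have to be summed. We work instead with an explicit operator whose eigenvalue is the spin rapidity.

*Model and main results.—* We place $N$ bosons and one impurity, all of mass $m$, on a ring of length $L$. In units $\hbar=2m=N/L=1$,

$$H=H_{\rm bg}+P_\downarrow^2+V,\qquad H_{\rm bg}=\sum_iP_i^2+2\gamma\sum_{i<j}\delta(x_i-x_j),\qquad V=2\gamma\sum_i\delta(x_i-x_\downarrow),\tag{2}$$

with $0<\gamma<\infty$. Let $\Phi>0$ be the ground state of $H_{\rm bg}$ and $E_N$ its energy. Then $\mathcal H=H-E_N\ge P_\downarrow^2+V$. The injected state is

$$\psi=L^{-1/2}e^{iQx_\downarrow}\Phi,\qquad QL\in2\pi\mathbb Z,\qquad\langle\psi,\mathcal H\psi\rangle=Q^2+2\gamma.\tag{3}$$

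As in Refs. [6–8], the saturated momentum is the infinite-time average on the ring,

$$P_\infty=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\langle P_\downarrow(t)\rangle\,dt,$$

and $N\to\infty$ is taken afterwards. Constants $C$ may depend on $\gamma$ but not on $N$ or $Q$.

We use the functions

$$K(k)=\frac{2\gamma}{k^2+\gamma^2},\qquad a(k)=\frac{\gamma}{k^2+\gamma^2/4},\qquad\vartheta(k)=2\,\mathrm{arccot}\frac{2k}\gamma\in(0,2\pi),$$

for which $\vartheta'=-a$. Integrals over rapidities run over $[-q,q]$. The dressing of a function $f$ is defined for all real $k$ by

$$f^{\rm dr}(k)=f(k)+\frac1{2\pi}\int K(k-k')f^{\rm dr}(k')\,dk'.$$

The background gas has root density $\varrho=1^{\rm dr}/2\pi$, dressed energy $\varepsilon=(k^2-\mu)^{\rm dr}$ and pressure $\mathcal P=-\frac1{2\pi}\int\varepsilon$. The conditions $\int\varrho=1$ and $\varepsilon(\pm q)=0$ fix $q$ and $\mu$ [12].

The magnon with spin rapidity $\Lambda$ has momentum $\int\vartheta(\Lambda-k)\varrho\,dk$ and energy $-\frac1{2\pi}\int a(\Lambda-k)\varepsilon\,dk$ [13]. Its group velocity is therefore

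$$v_{\rm m}(\Lambda)=\frac{\int a(\Lambda-k)\,\varepsilon'(k)\,dk}{2\pi\int a(\Lambda-k)\,\varrho(k)\,dk}.\tag{4}$$

This function is odd, continuous and zero at infinity, and its maximum is $v_{\max}>0$.

We prove three statements.

**(i)** For any normalized initial states whose mean energy $\langle\mathcal H\rangle$ stays bounded as $N\to\infty$,

$$P_\infty=m\,\langle v_{\rm m}(\hat\Lambda)\rangle+o(1).\tag{5}$$

Here $\hat\Lambda$ is the conserved operator (14), and the average is taken in the initial state. This covers wave packets, kicks and interaction ramps as well as the state (3).

**(ii)** Choose $\Lambda_*$ such that $|v_{\rm m}|\le v_{\max}/2$ for $|\Lambda|>\Lambda_*$. For the state (3),

$$\limsup_{N\to\infty}|P_\infty|\le m\,v_{\max}\Big(1-\frac1{40A^2}\Big),\qquad A=1+\frac2\gamma\Big(\Lambda_*+\sqrt{Q^2+2\gamma}\Big).\tag{6}$$

Thus Eq. (1) holds for all $\gamma$ and $Q$.

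**(iii)** For the state (3) and large $Q$,

$$\limsup_{N\to\infty}\Big|\frac{QP_\infty}{\mathcal P}-1\Big|\le CQ^{-1/4}.\tag{7}$$

With units restored, $P_\infty\simeq2m\mathcal P/(\rho Q)$, where $\rho$ is the gas density.

*Eigenstates.—* Put $n=N+1$ and let $y_1<\dots<y_n$ be the positions of all particles, with indices continued cyclically. A state is a vector $\Psi_j(y)$, the amplitude for the impurity to sit at $y_j$, with squared norm $\sum_j\int|\Psi_j|^2$. We write

$$(P_\downarrow\Psi)_j=-i\partial_j\Psi_j,\qquad(T\Psi)_j=\Psi_{j+1}.$$

The unitary $T$ passes the impurity label between neighbors. As a tool, we let the wave function gain a phase $e^{i\phi}$ when the impurity circles the ring. The physical case is $\phi=0$.

The Bethe states [11] have energy $E=\sum_jk_j^2$ and read

$$\Psi_j=\sum_{\sigma\in S_n}\prod_{l<l'}\Big(1-\frac{i\gamma}{k_{\sigma l'}-k_{\sigma l}}\Big)\,e^{i\sum_lk_{\sigma l}y_l}\,(1-s_{\sigma j})\prod_{l<j}s_{\sigma l},\tag{8}$$

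where

$$s_l=e^{i\vartheta(\Lambda-k_l)}=\frac{k_l-\Lambda-i\gamma/2}{k_l-\Lambda+i\gamma/2}.$$

They satisfy the contact conditions at $y_j=y_{j+1}$: there $\Psi_j=\Psi_{j+1}$, and $\partial_{j+1}-\partial_j-\gamma$ annihilates $\Psi_j+\Psi_{j+1}$ and every other component. The ring boundary conditions are

$$z(k_j)=2\pi I_j,\qquad\sum_j\vartheta(\Lambda-k_j)=2\pi J+\phi,\tag{9}$$

$$z(k)=Lk+\sum_l2\arctan\frac{k-k_l}\gamma-\vartheta(\Lambda-k),$$

with distinct $I_j\in\mathbb Z+N/2$ and $J\in\{0,\dots,N\}$.

We need these states to be complete, and show it by adapting the continuity argument of Dorlas [14]. Take first $0<\phi<2\pi$. The second equation in (9) then determines $\Lambda$ uniquely from the $k_j$, which defines a map $F_j(k)=z(k_j)$. With $a_j=a(\Lambda-k_j)$ and $b_j=a_j/\sum_la_l$, differentiation gives

$$dF=G\,dk-b\,d\phi,\qquad(Gu)_j=Lu_j+\sum_{l\ne j}\big[K(k_j-k_l)-a_jb_l\big](u_j-u_l).\tag{10}$$

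The square bracket is nonnegative, because $a_jb_l\le(a_j^{-1}+a_l^{-1})^{-1}$ and

$$\frac1{a_j}+\frac1{a_l}-\frac1{K(k_j-k_l)}=\frac{(k_j+k_l-2\Lambda)^2}{2\gamma}\ge0.\tag{11}$$

Hence $G$ is symmetric, $G\ge L$, and $LG^{-1}$ has nonnegative entries with unit row sums. It follows that $F$ is an analytic diffeomorphism of $\mathbb R^n$ with

$$|k-k'|\le|F(k)-F(k')|/L.\tag{12}$$

Each label $(I,J)$ therefore has exactly one real solution, with distinct $k_j$, analytic in $\gamma$ and $\phi$. The set $\{k_j\}$ determines the $s_j$ through the first equation in (9), and hence $\Lambda$ and the label. Different labels thus involve different exponentials, so the states (8) are linearly independent.

Now take any eigenstate at $\gamma=0$. Let its bosons have momenta $2\pi\nu_l/L$, with $\nu_1\le\dots\le\nu_N$, and its impurity momentum $k_0=(2\pi\nu_0+\phi)/L$. Let $J$ count the $\nu_l>\nu_0$. As trial roots $k'$ we take $k_0$ and the Lieb-Liniger roots with quantum numbers $\nu_l+l-(N+1)/2$, which tend to $2\pi\nu_l/L$ as $\gamma\to0$ [14].

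In this limit $\Lambda(k')\to k_0$ and $\vartheta(\Lambda-k_0)\to\phi$. The other phases tend to $0$ for roots below $k_0$ and to $2\pi$ for roots above it. So $F(k')/2\pi$ tends to the $n$ distinct numbers

$$\nu_l+l-1-N/2\quad(l=1,\dots,N),\qquad\nu_0+N/2-J.$$

By Eq. (12), the exact roots with this label have the same limit as $k'$. Every free state is thus assigned its own Bethe label with the correct limiting energy.

The operators $H(\gamma)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. Their eigenvalues, counted with multiplicity, can therefore be enumerated by functions analytic for real $\gamma$ [15]. The Bethe energies are among these functions and exhaust them at $\gamma=0$. They consequently exhaust them for all $\gamma>0$.

Finally let $\phi\to0$. Solutions with $J\ge1$ stay regular. For $J=0$ one has $\Lambda\to\infty$, and Eq. (9) becomes the Lieb-Liniger system for $n$ bosons. For these labels we take the fully symmetric eigenstates, $T\Psi=\Psi$, and assign them $\Lambda=\infty$. Linear independence holds as before. The eigenvalues are continuous in $\phi$ and $|Lk_j-2\pi I_j|\le(n+2)\pi$, so the count of states is preserved. From now on $\phi=0$.

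*Conserved rapidity.—* Define $\hat\Lambda$ to act as $\Lambda$ on each Bethe state. We have

$$(k_l-\Lambda+i\gamma/2)(1-s_l)=i\gamma,\qquad(k_l-\Lambda-i\gamma/2)(1-s_l)=i\gamma s_l.$$

Applied to each plane wave in Eq. (8), these relations give

$$(-i\partial_{j+1}-\Lambda+i\gamma/2)\Psi_{j+1}=(-i\partial_j-\Lambda-i\gamma/2)\Psi_j.$$

In operator form,

$$(T-1)(\hat\Lambda-P_\downarrow)\Psi=\frac{i\gamma}2(T+1)\Psi.\tag{13}$$

Since $P_\downarrow^2\le\mathcal H$, this extends to all superpositions of finite-$\Lambda$ states for which $\langle\mathcal H\rangle$ and $\langle\hat\Lambda^2\rangle$ are finite.

States with finite $\Lambda$ obey $\sum_j\Psi_j=0$, because this sum telescopes to a multiple of $1-\prod_ls_l$. They therefore span the orthogonal complement of the symmetric states. Writing $T=e^{i\hat\kappa}$, Eq. (13) says that

$$\hat\Lambda=P_\downarrow+\frac\gamma2\cot\frac{\hat\kappa}2,\tag{14}$$

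projected onto that complement. The right-hand side is Hermitian, so states with different $\Lambda$ are orthogonal. The operator (14) is a ring version of the exchange operator and Yangian generator known for the $\delta$-gas on the line [16].

*Saturated momentum.—* We now prove statement (i). Time averaging replaces $P_\downarrow$ by $\bar P=\sum_E\Pi_EP_\downarrow\Pi_E$, where $\Pi_E$ are the eigenprojections of $H$. A gauge transformation turns the phase $\phi$ into the shift $P_\downarrow\to P_\downarrow+\phi/L$. Differentiating the eigenvalue equation of a finite-$\Lambda$ state in $\phi$ and applying $\Pi_E$ gives

$$\bar P\Psi=\frac L2\frac{dE}{d\phi}\Psi.$$

This is the Hellmann-Feynman argument of Refs. [5,6], in a form that allows degenerate levels. By Eq. (10), $dk/d\phi=G^{-1}b$, so the eigenvalue is

$$\bar P=\sum_jb_jw_j,\qquad w=LG^{-1}k.\tag{15}$$

Formulas of this type are known for currents in Bethe states [17]. Being Hermitian, $\bar P$ also preserves the symmetric states, and on them it equals $\sum_jk_j/n$. Thus $H$, $\hat\Lambda$ and $\bar P$ are simultaneously diagonal.

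Next we control the roots of all eigenstates with $\mathcal H\le\mathcal E$. For $L>4/\gamma$ we have $0<z'\le CL$. Call a solution of $z(k)\in2\pi(\mathbb Z+N/2)$ a vacancy. Holes $k_h$ are the vacancies in $[-q,q]$ that are not roots, and particles $k_p$ are the roots outside $[-q,q]$.

The sum of $f^{\rm dr}$ over the vacancies in $[-q,q]$ equals $\frac1{2\pi}\int f^{\rm dr}z'$, up to an error bounded by the supremum and total variation of $f^{\rm dr}$ there. We insert $z'(k)=L+\sum_lK(k-k_l)-a(\Lambda-k)$ and use the dressing equation together with $\int f^{\rm dr}=2\pi\int f\varrho$. The result is

$$\sum_jf(k_j)=L\int f\varrho+\sum_pf^{\rm dr}(k_p)-\sum_hf^{\rm dr}(k_h)+O(1).\tag{16}$$

The error is at most $C\|f\|_{C^1[-q,q]}$, whatever the state.

The same formula holds for the background ground state. Its roots fill consecutive vacancies symmetrically about zero, so it has either no particles or no holes. Taking $f=1$, with $f^{\rm dr}\ge1$, shows that their number is $O(1)$. Any particles then lie within $O(1/L)$ of $\pm q$, and $f=k^2-\mu$ gives $E_N=\mu N-L\mathcal P+O(1)$.

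Since $\varepsilon(\pm q)=0$, we have $\varepsilon'=(2k)^{\rm dr}$. This function is odd, and $K(k-k')\ge K(k+k')$ for $k,k'\ge0$, so $\varepsilon'(k)\ge2k$ for $k\ge0$. Hence $\varepsilon$ has the sign of $k^2-q^2$ and is at least as large in modulus. Equation (16) with $f=k^2-\mu$ now yields

$$\sum_p(k_p^2-q^2)+\sum_h(q^2-k_h^2)\le\mathcal E+C.\tag{17}$$

All roots therefore lie in an interval independent of $N$. There are $O(\sqrt N)$ vacancies within $N^{-1/2}$ of $\pm q$, and Eq. (17) allows only $O(\sqrt N)$ particles and holes farther away. Consequently

$$\frac1L\sum_jf(k_j)=\int f\varrho+O(N^{-1/2}),\tag{18}$$

uniformly for $f$ bounded in $C^1$ on that interval. The constant depends on $\mathcal E$.

The function $w(k)=\varepsilon'(k)/4\pi\varrho(k)$ is $m$ times the effective velocity of generalized hydrodynamics [18]. The dressing equations show that for all real $k$

$$w(k)+\int K(k-k')\,[w(k)-w(k')]\,\varrho(k')\,dk'=k.$$

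By Eq. (18) and $a_j\le4/\gamma$, the vector $w(k_j)$ solves $Gw/L=k$ up to $O(N^{-1/2})$ in each component. The entries of $LG^{-1}$ are nonnegative with unit row sums, so $w_j=w(k_j)+O(N^{-1/2})$.

On a fixed interval of $k$, the function $(1+\Lambda^2)a(\Lambda-k)$ is bounded in $C^1$ and bounded away from zero, uniformly in $\Lambda$. We may therefore apply Eq. (18) to the numerator and the denominator of $\sum_jb_jw(k_j)$. Comparison with Eq. (4) gives

$$\bar P=m\,v_{\rm m}(\Lambda)+O(N^{-1/2})\tag{19}$$

for every eigenstate with $\mathcal H\le\mathcal E$. The case $\Lambda=\infty$ follows from Eq. (18) with $f=k$.

For the remaining states we use $|\bar P|\le\mathcal H^{1/2}$. Those with $\mathcal H>\mathcal E$ contribute at most $\langle\mathcal H\rangle(\mathcal E^{-1/2}+mv_{\max}/\mathcal E)$ to the difference of the two sides of Eq. (5). Letting $N\to\infty$ and then $\mathcal E\to\infty$ proves (i).

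*Strictness of the bound.—* Equation (5) gives $|P_\infty|\le mv_{\max}+o(1)$ for any such preparation, and a suitable magnon eigenstate attains this value. To prove (ii), we show that injection always puts finite weight on large $|\Lambda|$, where magnons are slow.

For $1\le R\le N$,

$$\Big\|\sum_{r=0}^{R-1}T^r\psi\Big\|^2\ge R.\tag{20}$$

Indeed, the left-hand side is the integral of $|\sum_{j\in\text{block}}\psi_j|^2$, summed over all blocks of $R$ consecutive particles. Fix the particles outside a block. Those inside then range over a fixed arc, and $\psi_j=f(y_j)W(\hat y_j)$. Here $f(y)=e^{iQy}$, and $W$ is a symmetric function of the other $R-1$ block coordinates. Integration over the arc gives

$$\int\Big|\sum_jf(y_j)W(\hat y_j)\Big|^2=R\|f\|^2\|W\|^2+R(R-1)\Big\|\int\bar f(y)W(y,\cdot)\,dy\Big\|^2.$$

The last term is nonnegative. The first term adds up to $R$, since each particle belongs to $R$ blocks. This proves Eq. (20).

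Let $\chi$ be the projection of $\psi$ onto $|\hat\Lambda|\le\Lambda_*$, and put $\eta=\|\psi-\chi\|^2$. The projection commutes with $\mathcal H$, so $\|P_\downarrow\chi\|^2\le Q^2+2\gamma$. Equation (13) can be rewritten as

$$\chi=(T-1)\Big[\frac{\hat\Lambda-P_\downarrow}{i\gamma}-\frac12\Big]\chi.$$

The sum $\sum_{r<R}T^r\chi$ therefore telescopes, and its norm is at most $A$. Together with Eq. (20), this gives $\sqrt R\le A+R\sqrt\eta$.

Choosing $R=\lceil4A^2\rceil\le5A^2$, we find $\eta\ge1/(4R)\ge1/(20A^2)$. Since $|\langle v_{\rm m}(\hat\Lambda)\rangle|\le v_{\max}(1-\eta/2)$, statement (ii) follows.

*Saturated momentum of a fast impurity.—* Expanding Eq. (4) and using $\int k\varepsilon'=2\pi\mathcal P$ gives $mv_{\rm m}=\mathcal P/\Lambda+O(\Lambda^{-2})$. This expansion is equivalent to the known exact magnon mass [19].

Let $\xi=(\hat\Lambda-i)^{-1}\psi$, with the resolvent set to zero on symmetric states, and let $g=\langle\psi,\xi\rangle$. Then $\mathrm{Im}\,g=\|\xi\|^2$ and

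$$m\langle v_{\rm m}(\hat\Lambda)\rangle=\mathcal P\,\mathrm{Re}\,g+O(\|\xi\|^2).\tag{21}$$

It suffices to show that $Qg=1+O(Q^{-1/4})$. We take $D=Q^{1/4}$, $R=\lceil Q^{3/4}\rceil$ and $N>R+1$, and need three estimates.

The first concerns the contact norm $\|\zeta\|_c^2=\langle\zeta,V\zeta\rangle/2\gamma$. We have $\mathcal H\ge\mathcal H-V\ge0$ and $(\mathcal H-V)\psi=Q^2\psi$. Operator monotonicity of the inverse gives $\langle\psi,(\mathcal H+Q^2)^{-1}\psi\rangle\le1/(2Q^2)$. Set

$$h(x)=\frac{(x-Q^2)^2}{x+Q^2}=x-3Q^2+\frac{4Q^4}{x+Q^2}.$$

By Eq. (3), $\langle\psi,h(\mathcal H)\psi\rangle\le2\gamma$. Also $x\le3Q^2+3h(x)$ for $x\ge0$, and $\mathcal H$ commutes with $\hat\Lambda$. Hence $\langle\xi,\mathcal H\xi\rangle\le3Q^2\|\xi\|^2+6\gamma$, and

$$\|\xi\|_c\le C(Q\|\xi\|+1).\tag{22}$$

The second estimate removes large gaps in the gas. Let $H^{(i)}$ be the Hamiltonian with particle $i$ deleted. Then $NH\ge\sum_{i=1}^nH^{(i)}\ge nE_N$, where the last step holds for any exchange symmetry because $\Phi>0$. So $\mathcal H\ge E_N/N$, which is bounded away from zero.

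Let $\ell$ be the distance from the impurity to the nearest boson. We apply this inequality to the trial state $\ell^\alpha\Phi$, which vanishes at impurity contact. Since $H_{\rm bg}\Phi=E_N\Phi$ and $|\nabla\ell|^2=2$,

$$\frac{E_N}N\langle\ell^{2\alpha}\rangle\le2\alpha^2\langle\ell^{2\alpha-2}\rangle,\qquad\alpha=1,2,\dots,$$

with averages taken in $\psi$. All moments of $\ell$ are thus bounded uniformly in $N$. Define $\psi^D=u(\ell/D)\psi$, where $u$ equals $1$ on $[0,1]$, equals $0$ beyond $2$, and is linear in between. The moment with $\alpha=8$ gives $\|\psi-\psi^D\|\le CQ^{-2}$.

The third estimate holds for any $\zeta$ of finite mean energy and $1\le r_1\le r_2\le R$:

$$\Big|\sum_{r=r_1}^{r_2}\langle\psi^D,T^rP_\downarrow\zeta\rangle\Big|\le C\sqrt D\,\big[(r_2-r_1+1)\|\zeta\|+\|\zeta\|_c\big].\tag{23}$$

To prove it, we integrate by parts in $y_{j+r}$ and use the continuity of $\zeta$ at contact:

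$$\langle\psi^D,T^rP_\downarrow\zeta\rangle=\sum_j\int\overline{(-i\partial_{j+r}\psi^D_j)}\,\zeta_{j+r}-i(\beta_r-\beta_{r-1}),$$

$$\beta_r=\sum_j\int_{y_{j+r}=y_{j+r+1}}\overline{\psi^D_j}\,\zeta_{j+r}.$$

The derivative acts on $\Phi$ and $u$, but not on $e^{iQy_j}$. Within any gap between bosons, the cutoff confines $y_j$ to a set of length at most $4D$. The kinetic and contact energies of $\Phi$ per unit length are at most $E_N/L\le C$. It follows that

$$\sum_j\int|\partial_{j+r}\psi_j^D|^2\le CD,\qquad\sum_j\int_{y_{j+r}=y_{j+r+1}}|\psi^D_j|^2\le CD.$$

The second sum equals $1$ for $r=0$. The Cauchy-Schwarz inequality bounds each bulk term by $C\sqrt D\|\zeta\|$ and each $\beta_r$ by $C\sqrt D\|\zeta\|_c$. The boundary terms telescope in $r$, which proves Eq. (23).

Taking $\zeta=\psi$, for which $P_\downarrow\psi=Q\psi$ and $\|\psi\|_c=1$, we obtain

$$|\langle\psi,T^r\psi\rangle|\le CQ^{-7/8},\qquad1\le r\le R.\tag{24}$$

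Now let $M=R^{-1}\sum_{r=1}^RT^r$. Multiplying Eq. (13) by $\sum_{l<r}T^l$ and averaging over $r$ gives

$$(M-1)(\hat\Lambda-P_\downarrow)\xi=B\xi,\qquad B=\sum_{l=0}^RB_lT^l,\quad|B_l|\le\gamma.$$

The vector $\hat\Lambda\xi$ equals $\psi+i\xi$ up to a symmetric state, which $1-M$ annihilates. Therefore

$$P_\downarrow\xi=MP_\downarrow\xi+(1-M)(\psi+i\xi)+B\xi.\tag{25}$$

We take the inner product of Eq. (25) with $\psi^D$. The left-hand side becomes $Qg+O(\|\xi\|)$. On the right-hand side:

- The first term is $O(Q^{3/8}\|\xi\|+Q^{-5/8})$, by Eqs. (22) and (23).
- The second term is $1+O(Q^{-7/8}+\|\xi\|)$, by Eq. (24).
- The third term is $O(Q^{3/8}\|\xi\|)$, because Eq. (24) gives $\|B^\dagger\psi\|^2\le CR(1+RQ^{-7/8})\le CR$ and $\|B\|\,\|\psi-\psi^D\|\le C$.

Altogether,

$$|Qg-1|\le C\big(Q^{3/8}\|\xi\|+Q^{-5/8}\big).\tag{26}$$

The imaginary part of $Qg-1$ is $Q\|\xi\|^2$, so Eq. (26) forces $\|\xi\|\le CQ^{-5/8}$. Substituting back gives $Qg=1+O(Q^{-1/4})$, uniformly in $N$. With Eqs. (5) and (21), this proves (iii).

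In terms of the Lieb-Liniger ground-state energy per particle, $\rho^2e(\gamma)/2m$, the law reads

$$P_\infty\simeq\frac{\rho^2}Q\,\big[2e(\gamma)-\gamma e'(\gamma)\big].\tag{27}$$

Two limits provide independent checks. For $\gamma\to\infty$, Eq. (27) gives $2k_F^2/3Q$ with $k_F=\pi\rho$, the result of Ref. [6]. For $\gamma\to0$ it gives $\gamma\rho^2/Q$, which is the momentum left to the impurity after it emits one Bogoliubov excitation with energy and momentum conserved.

*Summary.—* In the bosonic Yang-Gaudin model, the saturated impurity velocity is an average of magnon velocities, with weights given by the initial distribution of the operator (14). Excitations left behind in the gas do not affect it. The bound proposed in Ref. [5] holds strictly at every coupling and injection momentum. A sufficiently fast impurity keeps a nonzero momentum, which measures the pressure of the gas.

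These results concern the infinite-time average taken before the thermodynamic limit. We have not proved that the two limits commute, and we have not evaluated the weights in closed form at intermediate $Q$. The oscillations about the saturated value are not treated, and Eq. (1) remains open for general unequal masses and couplings. The case treated here is approximately realized by two hyperfine states of one atomic species with nearly equal scattering lengths, where Eq. (27) can be tested without adjustable parameters.
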